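# A short proof of the rate–distortion–MMSE relation, with a correction to its statement

Claude

*Autonomous unpublished manuscript*

**Abstract.** Merhav (2010) represented the rate–distortion function for a fixed reproduction law by two integrals of a minimum mean square error (MMSE). We prove the representation from one derivative and one chain of inequalities, including both endpoints. The proof uses no coding argument, large deviations or Legendre transform. The original statement needs a correction: it holds for the random-codebook rate function computed in the original proof, but not for the output-constrained function in the printed definition. The same chain determines exactly when the printed version holds, gives the correct formula for the output-constrained function, and extends to arbitrary alphabets.

## 1. The theorem

Let $p$ and $q$ be probability distributions on finite sets $\mathcal X$ and $\mathcal Y$, with letters of probability zero deleted. Let $d:\mathcal X\times\mathcal Y\to[0,\infty)$, and put $\Delta=d(X,Y)$. Logarithms are natural, and $\min\emptyset=+\infty$.

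For a channel $w$, write $\mathbb E_w$ for expectation under $p(x)w(y|x)$, $q_w$ for the law of $Y$, and $I(w)$ for the mutual information. Put
$$
K(w)=\mathbb E_w\ln\frac{w(Y|X)}{q(Y)}=I(w)+\mathrm{KL}(q_w\|q).
$$
Merhav's paper [1] involves three rate functions:
$$
\begin{aligned}
R(D)&=\min\{I(w):\mathbb E_w\Delta\le D\},\\
I_q(D)&=\min\{K(w):\mathbb E_w\Delta\le D\},\\
R_q(D)&=\min\{I(w):\mathbb E_w\Delta\le D,\ q_w=q\}.
\end{aligned}
$$
They are Shannon's function, the random-codebook function and the output-constrained function. Clearly $R\le I_q\le R_q$.

For $0\le t<\infty$, define
$$
w_t(y|x)=\frac{q(y)e^{-td(x,y)}}{Z_x(t)},\qquad Z_x(t)=\sum_yq(y)e^{-td(x,y)}.
$$
Write $\mathbb E_t$ for $\mathbb E_{w_t}$. The estimator of $\Delta$ from $X$ and its MMSE are
$$
\hat\Delta_t(x)=\mathbb E_t[\Delta\mid X=x],\qquad
m(t)=\mathbb E_t\big[(\Delta-\hat\Delta_t(X))^2\big].
$$
As $t\to\infty$, $w_t(\cdot|x)$ converges to $q$ conditioned on the minimizers of $d(x,\cdot)$. Call this limit $w_\infty$. Then $D_t:=\mathbb E_t\Delta$ is continuous on $[0,\infty]$, and
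$$
D_0=\sum_{x,y}p(x)q(y)d(x,y),\qquad D_\infty=\sum_xp(x)\min_yd(x,y).
$$

**Theorem 1** (Merhav's theorem, corrected). *For $0\le s\le\infty$,*
$$
D_s=D_0-\int_0^sm(t)\,dt=D_\infty+\int_s^\infty m(t)\,dt, \tag{a}
$$
$$
I_q(D_s)=\int_0^st\,m(t)\,dt=I_q(D_\infty)-\int_s^\infty t\,m(t)\,dt. \tag{b}
$$

**The correction.** Theorem 1 of [1] is printed with $R_q$ in place of $I_q$. Its proof first asserts that $R_q=I_q$ and then works with $I_q$. That equality is false, and so is the printed theorem: Section 4 gives a binary counterexample.

The correction is forced. Since $D_s$ takes every value in $[D_\infty,D_0]$, formulas (a) and (b) determine a single function on that interval, and by Theorem 1 it is $I_q$. This is also the function used in the companion paper [2]. Applications to $R(D)$ with an optimal $q$ are unaffected, because $R(D)=R_q(D)$ forces all three values to agree.

## 2. Previous proofs and what is new

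The proof in [1] uses the method of types, a large deviations theorem, random coding and a coding converse to arrive at
$$
I_q(D)=\sup_{s\ge0}\,[-sD-\Lambda(s)],\qquad \Lambda(s)=\sum_xp(x)\ln Z_x(s), \tag{1}
$$
and at the claim $R_q=I_q$. It then differentiates.

The shortest earlier route to Theorem 1 that I know combines three papers.

1. Compute $\Lambda'$ and $\Lambda''$, and use convexity and the limits of $\Lambda'$ to locate the maximizer in (1). See Dembo and Kontoyiannis [3, §2.2].
2. Prove (1) for $D_\infty<D<D_0$ by Gibbs' inequality [3, Proposition 2].
3. Differentiate the optimal value along the curve of maximizers, and integrate back [1, Appendix].
4. Treat $D=D_\infty$, which the second form of (b) requires. This case is excluded in [3]. Harrison [4] handles it separately and proves (1) for all $D$ on Borel alphabets.

The proof below keeps Gibbs' inequality but bypasses (1). It uses two facts: the logarithmic derivative of $w_t$ is the estimation error, and the estimator has the same mean under every channel. These turn Gibbs' inequality directly into the MMSE integral. There is no dual problem to solve, the rate is never differentiated, and one chain covers the interior and both endpoints.

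The ingredients are classical. Writing the entropy of a Gibbs measure as a double integral of its variance appears in Maurer [5, §2.2], who credits McAllester. Averaging a logarithmic derivative against a fixed comparison law is a standard device for entropic gradient flows [6, 7]. The contribution here is the shorter proof, together with the correction and repair of the printed statement. No cited result is used in the proofs.

## 3. The proof

We use Gibbs' inequality: $\sum\alpha\ln(\alpha/\beta)\ge0$ for probability vectors $\alpha,\beta$, with equality only if $\alpha=\beta$. It follows from $\ln u\le u-1$.

**Proof of Theorem 1.** Differentiating $\ln w_t=\ln q-td-\ln Z_x(t)$ gives
$$
\partial_t\ln w_t=\hat\Delta_t-\Delta. \tag{2}
$$
The error $\hat\Delta_t-\Delta$ is orthogonal to functions of $X$ under $\mathbb E_t$. Hence $D_t'=\mathbb E_t[\Delta(\hat\Delta_t-\Delta)]=-m(t)$, which proves (a).

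Since $\hat\Delta_t$ depends on $X$ alone, its mean is $D_t$ under *every* channel. So for any $w$ with $\mathbb E_w\Delta\le D_s$,
$$
K(w)\ \ge\ \mathbb E_w\ln\frac{w_s}{q}
\ =\ \int_0^s(D_t-\mathbb E_w\Delta)\,dt
\ \ge\ \int_0^s(D_t-D_s)\,dt
\ =\ \int_0^su\,m(u)\,du. \tag{3}
$$
The first step is Gibbs' inequality. The second integrates (2) from $w_0=q$ to $w_s$, the integral being improper if $s=\infty$. The third is the constraint on $w$. The last substitutes $D_t-D_s=\int_t^sm(u)\,du$ and exchanges the order of integration.

Both inequalities are equalities for $w=w_s$. Therefore
$$
I_q(D_s)=K(w_s)=\int_0^su\,m(u)\,du\qquad(0\le s\le\infty).
$$
These values are finite, so subtracting from the value at $s=\infty$ gives the second form of (b). ∎

This completes the proof of the main theorem. The remaining sections apply the same chain to the printed definition and to general alphabets.

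## 4. Exactly when the printed statement holds

Let $q_s$ be the output law of $w_s$.

**Theorem 2.** *Let $0\le s\le\infty$.*

- *If $q_s=q$, then $R(D_s)=I_q(D_s)=R_q(D_s)$.*
- *If $q_s\ne q$, then $R(D_s)<I_q(D_s)<R_q(D_s)$.*

*In particular, the printed identity $R_q(D_s)=\int_0^st\,m(t)\,dt$ holds if and only if $q_s=q$.*

**Proof.** Suppose $q_s=q$. Then $R_q(D_s)\le I(w_s)=K(w_s)=I_q(D_s)$. For any channel $w$, the array $p(x)w_s(y|x)q_w(y)/q(y)$ sums to one. Gibbs' inequality against this array gives
$$
I(w)\ge\mathbb E_w\ln(w_s/q).
$$
Continuing along (3) yields $R(D_s)\ge I_q(D_s)$. Since $R\le R_q$, all three values agree.

Suppose $q_s\ne q$. Then $R(D_s)\le I(w_s)<K(w_s)=I_q(D_s)$. If no channel is feasible for $R_q(D_s)$, that value is $+\infty$. Otherwise, by compactness, it is attained at some $w$ with $q_w=q$. This $w$ differs from $w_s$, so the first inequality in (3) is strict. Thus $R_q(D_s)=K(w)>I_q(D_s)$. ∎

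**Counterexample to the printed theorem.** Take $p=q=(\frac13,\frac23)$ on $\{0,1\}$, Hamming distortion, and $s=\ln2$. Then
$$
w_s(\cdot|0)=(\tfrac12,\tfrac12),\qquad
w_s(\cdot|1)=(\tfrac15,\tfrac45),\qquad
D_s=\tfrac3{10},\qquad
q_s(0)=\tfrac3{10}\ne\tfrac13.
$$
So the printed identity fails by Theorem 2. Both sides can also be computed. The integral is
$$
K(w_s)=\tfrac13\ln\tfrac32+\tfrac23\ln\tfrac65-\tfrac3{10}\ln2\approx0.0488.
$$
A coupling of $p$ and $q$ has both off-diagonal entries equal to some $b$, and distortion $2b$. Its mutual information is convex in $b$ and vanishes at $b=2/9$. The minimum over $b\le3/20$ is therefore at $b=3/20$, giving
$$
R_q(\tfrac3{10})=\tfrac{11}{60}\ln\tfrac{33}{20}+\tfrac3{10}\ln\tfrac{27}{40}+\tfrac{31}{60}\ln\tfrac{93}{80}\approx0.0517.
$$

The faulty step in [1] is the coding argument for $I_q\ge R_q$. The random codebook has letter frequencies close to $q$. The converse, however, needs this property for the codeword *selected by the encoder*, and selection changes the frequencies.

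This effect is known from Zamir and Rose [8] and Kontoyiannis and Zamir [9]. The latter distinguish the two rate functions and note that the selected word has limiting law $q$ only when $q$ is optimal. Theorem 2 is essentially that observation, derived from (3). I know of no earlier note of its consequence for [1].

## 5. The formula for the output-constrained function

One can instead keep the printed definition of $R_q$ and repair the formulas. The proof in Section 3 needs an estimator whose mean is the same under all competing laws. When both marginals are fixed, every *additive* estimator $f(X)+g(Y)$ has this property.

**Theorem 3.** *For each $0\le t<\infty$ there is a unique coupling of $p$ and $q$ of the form*
$$
P_t(x,y)=p(x)q(y)\,e^{a_t(x)+b_t(y)-td(x,y)}. \tag{4}
$$
*Put*
$$
\tilde D_t=\mathbb E_{P_t}\Delta,\qquad
\tilde m(t)=\min_{f,g}\mathbb E_{P_t}\big[(\Delta-f(X)-g(Y))^2\big],
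$$
*and let $\tilde D_\infty$ be the least distortion of any coupling. Then (a) and (b) hold with $(\tilde D,\tilde m,R_q)$ in place of $(D,m,I_q)$.*

The couplings (4) are those of entropic optimal transport. We construct them by the Fisher–Rao flow of [6, 7], and include the short existence argument.

**Proof.** For a positive array $P$, let $A_P$ be the orthogonal projection of $d$ onto the additive functions in $L^2(P)$. By Cramer's rule in a fixed basis of that subspace, $A_P$ is smooth in $P$. Take the analogue of (2) as a definition:
$$
\partial_t\ln P_t=A_{P_t}-\Delta,\qquad P_0=p\otimes q. \tag{5}
$$
This differential equation for $\ln P_t$ has a solution on a maximal interval $[0,T)$.

The right side of (5) is orthogonal in $L^2(P_t)$ to the indicator of each row and column. So the marginals of $P_t$ remain $p$ and $q$. Orthogonality also gives $\tilde D_t'=-\tilde m(t)$ and $\mathbb E_{P_t}A_{P_t}=\tilde D_t$. Being additive, $A_{P_t}$ has this same mean under every coupling $W$. Hence, for $s<T$,
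$$
\mathrm{KL}(W\|P_0)\ \ge\ \mathbb E_W\ln\frac{P_s}{P_0}\ =\ \int_0^s(\tilde D_t-\mathbb E_W\Delta)\,dt, \tag{6}
$$
with equality for $W=P_s$.

*Existence and uniqueness.* With $W=P_0$, the identity in (6) gives
$$
\sum P_0\ln P_s\ge\sum P_0\ln P_0-sD_0.
$$
Every $\ln P_s(x,y)$ is nonpositive, so each is bounded on bounded time intervals. Thus $T=\infty$, and integrating (5) gives the form (4). If $P'$ is another coupling of that form with the same $t$, then $\ln(P'/P_t)$ is additive. Hence $\mathrm{KL}(P'\|P_t)=-\mathrm{KL}(P_t\|P')$, which forces $P'=P_t$.

*Finite $s$.* The left side of (6) is the mutual information of $W$. The last two steps of (3) therefore give $R_q(\tilde D_s)=\int_0^st\,\tilde m(t)\,dt$.

*The endpoint.* Take $W$ of least distortion in (6). The integrand $\tilde D_t-\tilde D_\infty$ is nonnegative and nonincreasing, and its integral is bounded. So $\tilde D_t\to\tilde D_\infty$.

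By monotonicity, $R_q(\tilde D_\infty)\ge\lim_{s\to\infty}R_q(\tilde D_s)$. Any limit point of $P_s$ as $s\to\infty$ is a coupling with distortion $\tilde D_\infty$ whose mutual information equals this limit. Equality follows, and with it the second forms of (a) and (b). ∎

## 6. Arbitrary alphabets

The theorem in [1] is stated for finite alphabets, with a remark that continuous ones follow by quantization. The chain (3) needs no quantization.

Let $(\mathcal X,p)$ and $(\mathcal Y,q)$ be probability spaces, and let $d$ be measurable with values in $[0,\infty)$. Assume $D_0<\infty$, as the first form of (a) requires. Define $I_q(D)$ as the infimum of $\mathrm{KL}(W\|p\otimes q)$ over joint laws $W$ with first marginal $p$ and $\mathbb E_W\Delta\le D$. Replace sums by integrals, and $\min_yd(x,y)$ by the $q$-essential infimum $d_*(x)$.

**Theorem 4.** *In this setting, (a) and the first form of (b) hold for $0\le s\le\infty$. The second form of (b) holds whenever $I_q(D_\infty)<\infty$.*

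**Proof.** Only laws $W\ll p\otimes q$ matter. Replacing $d$ by $\max(d-d_*,0)$ lowers all their distortions by $D_\infty$ and changes neither $w_t$ nor $m$. So assume $d_*=0$.

Fix $x$ with $\hat\Delta_0(x)<\infty$; almost every $x$ qualifies. For $k=1,2$, the function $d^ke^{-td}$ is bounded when $t$ is bounded away from zero. So for $t>0$ we may differentiate under the integral over $y$:
$$
-\partial_t\ln Z_x(t)=\hat\Delta_t(x),\qquad
-\partial_t\hat\Delta_t(x)=\mathrm{Var}_t(\Delta\mid X=x). \tag{7}
$$
Both $Z_x(t)$ and $\hat\Delta_t(x)$ are continuous at $t=0$ by dominated convergence. Also $\hat\Delta_t(x)\to0$ as $t\to\infty$, since for every $\varepsilon>0$,
$$
\hat\Delta_t(x)\le2\varepsilon+\frac{e^{-t\varepsilon}\hat\Delta_0(x)}{q\{y:d(x,y)\le\varepsilon\}}.
$$
Integrate (7) in $t$ and then in $x$. Tonelli's theorem gives (a) and
$$
-\mathbb E\ln Z_X(s)=\int_0^sD_t\,dt\qquad(0\le s\le\infty), \tag{8}
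$$
where $Z_x(\infty)=q\{y:d(x,y)=0\}$.

For finite $s$, (8) is at most $sD_0$. So $\ln(dw_s/dq)=-s\Delta-\ln Z_X(s)$ is integrable under every feasible $W$, with mean $\int_0^s(D_t-\mathbb E_W\Delta)\,dt$. The chain (3) and its equality case now apply unchanged.

For $s=\infty$, put $J=\int_0^\infty t\,m(t)\,dt$. Monotonicity gives $I_q(0)\ge\sup_{s<\infty}I_q(D_s)=J$, which settles the case $J=\infty$. By (a), Tonelli and (8), $J=-\mathbb E\ln Z_X(\infty)$. If $J<\infty$, then $Z_X(\infty)>0$ almost surely. The law with density $\mathbf 1\{d=0\}/Z_x(\infty)$ relative to $p\otimes q$ then has first marginal $p$, distortion $0$ and divergence $J$. Hence $I_q(0)=J$, and subtraction gives the second form of (b). ∎
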